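\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}{{\noindent\it Proof}\quad}{\hfill $\square$\par}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title{Second-Order Reed--Muller Cosets of Bounded PMEPR\\ Come from Para-unitary Matrices of Bounded Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence in a complementary set of size $N$ has peak-to-mean envelope power ratio (PMEPR) at most $N$. We prove a converse for second-order Reed--Muller cosets. For every $K$ there is an integer $k$, independent of the length, such that every coset of $RM_4(1,m)$ in $ZRM_4(2,m)$ with PMEPR at most $K$ is generated by a para-unitary matrix of order $2^k$. This matrix is a product built from the Walsh matrix of order 2, delays and permutations. In particular, every sequence of the coset lies in a complete complementary code of size $2^k$. The same holds for binary second-order cosets whose PMEPR is at most $K$ under all permutations of the variables. For each fixed $K\ge2$ the number of these cosets is $m!\,2^{O(m)}$, so the Davis--Jedwab code, whose PMEPR is at most 2, already has asymptotically the best rate among such codes. For functions of arbitrary degree, we show that the number of complementary array sets of bounded size on $\{0,1\}^m$ is quasi-polynomial in the length.
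\end{abstract}

\section{Introduction}

Complementary pairs go back to Golay \cite{Golay}. Tseng and Liu \cite{TL} introduced {\em complementary sequence sets} (CSSs), and Suehiro and Hatori \cite{SH} introduced {\em complete complementary codes} (CCCs). These objects are used for power control in orthogonal frequency division multiplexing (OFDM), because a member of a CSS of size $N$ has {\em peak-to-mean envelope power ratio} (PMEPR) at most $N$ \cite{Popovic,Paterson}.

Davis and Jedwab \cite{DJ} proposed to split the second-order Reed--Muller code into cosets of the first-order code and to keep the cosets of low PMEPR. They found $m!/2$ cosets of length $2^m$ with PMEPR at most 2, and ranked further cosets by computer for small $m$. Paterson \cite{Paterson} showed that a coset consists of members of CSSs of size $2^{k+1}$ if the graph of its quadratic form becomes a path when $k$ vertices are deleted. He also found cosets for which this bound is not tight. Many more sufficient conditions followed, for example in \cite{Chen,PT,Sarkar,Schmidt06,Schmidt07,Stinchcombe}.

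Wang, Ma, Gong and Xue \cite{WMGX} unified a large part of this work through products of {\em para-unitary} (PU) matrices. They observed that the earlier constructions with an explicit Boolean form, apart from the non-standard Golay pairs, need only the Walsh matrix of order 2. They also asked for a general form containing their sequences of set size 4.

These results go from structure to low PMEPR. In the other direction there are lower bounds in terms of ranks of quadratic forms \cite{Paterson,RP,Stinchcombe}, and Golay array pairs on $\{0,1\}^m$ are known to be standard \cite{XW}. To our knowledge, it has remained open whether second-order cosets can have bounded PMEPR for any reason other than complementarity. The contributions of this paper are as follows.

\begin{enumerate}
\item We give one general form, a PU product built from the Walsh matrix of order 2, which contains every coset of $RM_4(1,m)$ in $ZRM_4(2,m)$ of PMEPR at most $K$. Its order depends only on $K$. The binary case is covered for codes closed under permutations of the variables (Theorem \ref{main} in Section 3).
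\item We deduce that bounded PMEPR, membership in CSSs of bounded size and membership in CCCs of bounded size are equivalent for these cosets. We also determine the best possible code rate asymptotically (Corollaries \ref{equiv} and \ref{count} in Section 3).
\item The main step is a structure theorem for symmetric binary matrices whose principal submatrices have bounded nullity (Theorem \ref{matrix} in Section 4).
\item For functions of any degree, we show that complementary array sets of bounded size carry only polynomially many bits in $m$ (Theorem \ref{higher} in Section 6).
\end{enumerate}

Several ideas are borrowed from other areas. The orderings in Theorem \ref{matrix} are a form of the generalized flow of measurement-based quantum computation \cite{BKMP}. The shortest-cycle argument in Lemma \ref{acyclic} resembles one of Mhalla et al.\ \cite{MMPST}. Our chains are letter graphs \cite{Petkovsek}, and the configurations excluded by Lemma \ref{acyclic} are close to the chain circuits of Alecu and Lozin \cite{AL}. The set $\Delta$ in Lemma \ref{bounded} comes from the theory of vanishing lattices \cite{Janssen}. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} bound rank-width by a related strategy of spreading a large set along a sequence of low-rank cuts. Our proof of Theorem \ref{main} uses only linear algebra and Ramsey's theorem.

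Section 2 fixes the notation and Section 3 states the main result. Sections 4 and 5 contain its proof. Section 6 treats higher degrees, and Section 7 lists open problems.

\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $q$ is even and $\omega=e^{2\pi\sqrt{-1}/q}$.
\item $\pi\cdot f=f(x_{\pi(0)},\dots,x_{\pi(m-1)})$ for a permutation $\pi$.
\item $\bm C[S]$ is the principal submatrix of $\bm C$ on $S$, and $\nul\bm C$ is the nullity over $\F_2$.
\item $\bm E_S$ is the diagonal binary matrix with ones exactly on $S$.
\end{itemize}

\subsection{Arrays, Sequences and PU Matrices}

A function $f:\{0,1\}^m\to\Z_q$ is an array with generating function $F(\bm z)=\sum_{\bm x}\omega^{f(\bm x)}\bm z^{\bm x}$. Putting $z_j=Z^{2^j}$ gives the generating function $F(Z)$ of a sequence of length $2^m$, whose PMEPR is $2^{-m}\max_{|Z|=1}|F(Z)|^2$. The PMEPR of a set of sequences is the maximum over its members.

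Sequences $f_1,\dots,f_N$ form a CSS of size $N$ if $\sum_j|F_j(Z)|^2=N2^m$ on the unit circle. The arrays form a {\em complementary array set} (CAS) if the same identity holds whenever all $|z_j|=1$. A square matrix $\bm M(\bm z)$ of order $N$ is a {\em desired PU matrix} \cite{WMGX} if its entries are generating functions of arrays and $\bm M\bm M^\dagger=N2^m\bm I_N$ whenever all $|z_j|=1$. A CCC of size $N$ is a square matrix of sequences satisfying this identity on the unit circle. Every substitution $z_j=\omega^{c_j}Z^{2^{\pi(j)}}$ turns a desired PU matrix into a CCC, and every row of a CCC is a CSS.

\subsection{Second-Order Cosets}

A {\em quadratic form} is a Boolean function $Q=\sum_{i<j}A_{ij}x_ix_j$, where $\bm A$ is a symmetric binary matrix with zero diagonal. Its coset of $RM_q(1,m)$ is
$$\mathcal C_q(Q)=\Big\{\frac q2Q+\sum_jc_jx_j+c'\ \Big|\ c_j,c'\in\Z_q\Big\}.$$
These cosets partition $RM_2(2,m)$ when $q=2$, and the code $ZRM_4(2,m)$ when $q=4$. We write $F_Q(\bm z)=\sum_{\bm x}(-1)^{Q(\bm x)}\bm z^{\bm x}$.

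\section{Walsh Products and the Main Result}

Let $\bm H=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and $\bm D(z)=\mathrm{diag}(1,z)$. Rows and columns of matrices of order $2^k$ are indexed by $\F_2^k$.

\begin{definition}
A {\em Walsh product} of order $2^k$ is a matrix
\begin{equation}\label{walsh}
\bm M(\bm z)=\left(\prod_{i=0}^{m-1}\bm P_i\cdot\big(\bm H\bm D(z_{\pi(i)})\otimes\bm I_{2^{k-1}}\big)\right)\cdot\bm H^{\otimes k},
\end{equation}
where $\pi$ is a permutation and each $\bm P_i$ is the permutation matrix of an invertible linear map of $\F_2^k$. It {\em generates} $Q$ if its $(\bm0,\bm0)$ entry is $F_Q$.
\end{definition}

A Walsh product is a desired PU matrix. Indeed, $\bm M\bm M^\dagger=2^{m+k}\bm I$. Both coefficient matrices of each factor in the parentheses have exactly one nonzero entry, equal to $\pm1$, in every row. So every row of every coefficient matrix of $\bm M$ is a row of $\pm\bm H^{\otimes k}$.

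\begin{example}
For $k=1$ the product generates $\sum_ix_{\pi(i)}x_{\pi(i+1)}$, which gives the standard Golay sequences. For $k=2$, with every $\bm P_i$ exchanging the two coordinates, it generates $\sum_ix_{\pi(i)}x_{\pi(i+2)}$.
\end{example}

\begin{theorem}\label{main}
For every $K\ge1$ there is an integer $k=k(K)$ with the following property. Let $Q$ be a quadratic form in any number of variables, and suppose that
\begin{itemize}
\item[(a)] $4\mid q$ and $\mathcal C_q(Q)$ has PMEPR at most $K$; or
\item[(b)] $q$ is even and $\mathcal C_q(\pi\cdot Q)$ has PMEPR at most $K$ for every $\pi$.
\end{itemize}
Then $Q$ is generated by a Walsh product of order $2^k$.
\end{theorem}

\begin{corollary}\label{equiv}
For any family of quadratic forms $Q$, the following are equivalent.
\begin{itemize}
\item[(1)] The cosets $\mathcal C_4(Q)$ have bounded PMEPR.
\item[(2)] The cosets $\mathcal C_2(\pi\cdot Q)$, over all $\pi$, have bounded PMEPR.
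\item[(3)] All sequences of the cosets $\mathcal C_4(Q)$ lie in CSSs of bounded size.
\item[(4)] All sequences of the cosets $\mathcal C_q(\pi\cdot Q)$, over all $\pi$ and all even $q$, lie in CCCs of bounded size.
\item[(5)] The forms are generated by Walsh products of bounded order.
\end{itemize}
\end{corollary}
\begin{proof}
Section 2 gives $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(1)$ and $(4)\Rightarrow(2)$. By Theorem \ref{main}, each of (1) and (2) implies (5).
\end{proof}

\begin{corollary}\label{count}
Fix $K\ge2$ and $q$. For $m\ge2$, the number of forms satisfying (b), or (a) when $4\mid q$, lies between $m!/2$ and $m!\,2^{k^2m}$. The union of their cosets therefore carries $m\log_2m+O(m)$ bits.
\end{corollary}
\begin{proof}
The lower bound is given by the standard Golay sequences. The product (\ref{walsh}) is determined by $\pi$ and $m$ binary matrices of order $k$. Each coset has $q^{m+1}$ members.
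\end{proof}

Thus raising the permitted PMEPR from 2 to any constant multiplies the rate of these codes by only $1+O(1/\log m)$.

\section{Symmetric Matrices of Bounded Principal Nullity}

In this section all matrices are over $\F_2$, an integer $\nu\ge1$ is fixed, and $\bm C$ is a symmetric matrix with finite index set $V$ and entries $C(y,y')$.

\begin{definition}
The matrix $\bm C$ is {\em admissible} if $\nul(\bm I+\bm C[S])\le\nu$ for all $S\subseteq V$. Given a linear order on $V$, an index $i$ is {\em free} if there is a {\em witness} $\bm\alpha\in\F_2^V$ with
$$(\bm C\bm\alpha)_i=1,\qquad \alpha_j=(\bm C\bm\alpha)_j=0\quad\text{for all }j<i.$$
An order is {\em optimal} if it has the fewest free indices.
\end{definition}

\begin{theorem}\label{matrix}
There is an integer $k_0=k_0(\nu)$ such that, if all principal submatrices of $\bm C$ of order at most $k_0$ are admissible, then an optimal order has at most $k_0$ free indices.
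\end{theorem}

We first show that a simple kind of subset, called a chain, contains few free indices. We then show that a very large set of free indices would have too many members in one chain.

\subsection{Chains}

\begin{definition}
A set $J\subseteq V$ is a {\em $\kappa$-chain} if it has a linear order $\preceq$, a labelling $\lambda$ by at most $\kappa$ labels, and a binary function $\beta$ of two labels, such that
\begin{itemize}
\item[(C1)] $C(y,y')=\beta(\lambda y,\lambda y')$ for all $y\succeq y'$ in $J$;
\item[(C2)] for each $w\notin J$, the entry $C(y,w)$ with $y\in J$ depends only on $\lambda y$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exchange}
If $T$ is the set of free indices of an optimal order and $J$ is a $\kappa$-chain, then $|T\cap J|\le2\kappa$.
\end{lemma}
\begin{proof}
Form a new order by listing $J$ in decreasing $\preceq$-order, followed by $V\setminus J$ in the old order. An index outside $J$ keeps all its predecessors, so it can be free only if it lies in $T$. By optimality, it suffices to show that at most $2\kappa$ indices of $J$ are free in the new order.

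Require that $\bm\alpha$ have sum zero on each label class, and that $\sum_{w\notin J}C(y,w)\alpha_w=0$ for all $y\in J$. By (C2) these are at most $2\kappa$ linear conditions. Under them, for $y\in J$,
$$(\bm C\bm\alpha)_y=\sum_{y'\in J}\big(C(y,y')+\beta(\lambda y,\lambda y')\big)\alpha_{y'}.$$
By (C1) only predecessors of $y$ in the new order contribute, so $\bm\alpha$ is not a witness for $y$. If $J$ had more than $2\kappa$ free indices, a nonempty sum of their witnesses would satisfy the conditions. But this sum is a witness for the first index involved.
\end{proof}

\subsection{Frames}

\begin{definition}
Let $X$ be a finite set of {\em letters}. A {\em frame} of length $n$ consists of {\em blocks} $W_a=\{\xi_a\mid\xi\in X\}$ for $1\le a\le n$ and a list $Y$, called the {\em fixed part}. All of these are distinct indices of $V$, and there are matrices $\bm B,\bm R,\bm U$ such that
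$$C(\xi_a,\eta_b)=B(\xi,\eta)\quad(a>b),\qquad C(\xi_a,\eta_a)=B(\xi,\eta)+R(\xi,\eta),$$
$$C(\xi_a,y)=U(\xi,y)\quad(y\in Y).$$
The {\em type} of the frame is $(\bm B,\bm R,\bm U,\bm C[Y])$.
\end{definition}

Symmetry gives $\bm B+\bm B^T=\bm R+\bm R^T$. We call this matrix $\bm\Omega$, and regard it both as a graph on $X$ and as a bilinear form. A type is {\em connected} if $|X|\ge2$ and this graph is connected. Its {\em complexity} is the number of distinct rows of $\bm U$, which is 1 if $Y$ is empty. The type and the length determine the principal submatrix on a frame. A type is {\em admissible} if this matrix is admissible for every length.

\begin{lemma}\label{ramsey}
Fix $h$ and $n\ge3$. Every sufficiently long sequence of $h$-tuples from $V$ has a subsequence of length $n$ that forms a frame in the following sense. After duplicate coordinates are deleted, the constant coordinates form the fixed part and the other coordinates are the letters.
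\end{lemma}
\begin{proof}
Colour each pair of positions in the sequence by the equalities and the entries of $\bm C$ among the $2h$ members of the two tuples. Take a monochromatic subsequence by Ramsey's theorem. If two members of different tuples are equal, then comparing three tuples shows that both coordinates are constant. So the other coordinates give disjoint blocks.
\end{proof}

\begin{lemma}\label{rows}
For every $t$, a sufficiently large set of binary vectors of equal length contains distinct vectors $r_1,r'_1,\dots,r_t,r'_t$ such that $r_i(y_j)+r'_i(y_j)=\delta_{ij}$ for some coordinates $y_1,\dots,y_t$.
\end{lemma}
\begin{proof}
Choose a coordinate $w_1$ that splits the set, take $s_1$ from the smaller part, and repeat within the larger part. This gives a long sequence with $s_i(w_j)=b_j$ for $i>j$ and $s_j(w_j)=b_j+1$. By Ramsey's theorem we may assume that $s_i(w_j)+b_j$ is the same for all $i<j$. Take $r_i=s_{2i}$, $r'_i=s_{2i+1}$ and $y_i=w_{2i}$.
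\end{proof}

From now on, directed cycles include loops and cycles of length 2.

\begin{lemma}\label{acyclic}
For a frame of length at least $\nu+2$ in an admissible matrix, the directed graph with adjacency matrix $\bm R$ has no directed cycle. In particular, $R(\xi,\eta)=1$ implies $\Omega(\xi,\eta)=1$.
\end{lemma}
\begin{proof}
Suppose otherwise. Keep only the letters of a shortest directed cycle, and discard $Y$. Then $\bm R$ is a permutation matrix, so $\bm R\bm1=\bm R^T\bm1=\bm1$. Hence
$$\bm B^T\bm1=\bm B\bm1=(\bm I+\bm B+\bm R)\bm1.$$
The corresponding principal submatrix of $\bm I+\bm C$ thus sends the indicator vectors of all blocks to the same vector. Its nullity is at least $\nu+1$, a contradiction.
\end{proof}

\subsection{The Complexity of Connected Types}

\begin{lemma}\label{bounded}
The complexity of a connected admissible type is bounded in terms of $\nu$ alone.
\end{lemma}
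\begin{proof}
Identify the letters with the unit vectors of $\F_2^X$, and extend $B$ and $U$ linearly. Let $\Delta$ be the smallest set containing $X$ such that $u+v\in\Delta$ whenever $u,v\in\Delta$ and $\Omega(u,v)=1$. For a word $\bm w=(w_1,\dots,w_t)$ over $\Delta$, let $\bm C_{\bm w}$ be the symmetric matrix on the disjoint union of $\{1,\dots,t\}$ and $Y$ which extends $\bm C[Y]$ by
$$C_{\bm w}(i,j)=B(w_i,w_j)\quad(i\ge j),\qquad C_{\bm w}(i,y)=U(w_i,y).$$

We claim that $\bm C_{\bm w}$ is admissible. If all $w_i$ are letters, take $w_i$ from the $i$th block of a frame. This gives $\bm C_{\bm w}$ as a principal submatrix, since $\bm R$ has zero diagonal. In general, a principal submatrix of $\bm C_{\bm w}$ is of the same kind, for a subword and a subset of $Y$. So it suffices to show that replacing an entry $u+v$ with $\Omega(u,v)=1$ by the three entries $u,v,u$ does not change $\nul(\bm I+\bm C_{\bm w})$.

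Consider the bilinear form $\bm I+\bm C_{\bm w}$ of the longer word. Let $e_1,e_2,e_3$ be the unit vectors at the three new positions, and put $e=e_1+e_3$. Then $e$ has product 1 with each of $e_1,e_2,e_3$, and product 0 with itself and with every other unit vector. Hence the induced form on $e^\perp/\langle e\rangle$ has the same nullity. A basis of this quotient consists of $e_1+e_2$ and the other unit vectors. The product of $e_1+e_2$ with itself is
$$B(u,u)+B(v,v)=1+B(u+v,u+v),$$
and its other products are those of the entry $u+v$. So the induced form is that of the shorter word, and the claim follows.

Fix a letter $v$ and put $\Delta_v=\{u\in\Delta\mid\Omega(u,v)=1\}$. Along a shortest path $v,\xi^1,\xi^2,\dots$ in the graph, every sum $v+\xi^1+\dots+\xi^j$ with $j\ge1$ lies in $\Delta_v$. Thus $\Delta_v$ and $v$ span $\F_2^X$. It is therefore enough to bound the number of distinct vectors $U(u,\cdot)$ with $u\in\Delta_v$.

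If this number is large, Lemma \ref{rows} gives many $u_i,u'_i\in\Delta_v$ and $y_i\in Y$ with $U(u_i+u'_i,y_j)=\delta_{ij}$. If $\Omega(u_i,u'_i)=1$, put $w_i=u_i+u'_i$. Otherwise put $w_i=(v+u_i)+u'_i$. In both cases $w_i\in\Delta$. Keep the values of $i$ in the more frequent case. Then
$$C_{\bm w}(i,y_j)=b_j+\delta_{ij}$$
for some bits $b_j$. Apply Lemma \ref{ramsey} to the pairs $(i,y_i)$. We obtain a frame of length $\nu+2$ in $\bm C_{\bm w}$ with two letters $\xi,\eta$. Comparing an interior block with an earlier and a later block gives $R(\xi,\eta)=R(\eta,\xi)=1$. This contradicts Lemma \ref{acyclic}.
\end{proof}

\subsection{The Proof of Theorem \ref{matrix}}

Suppose the theorem is false. For every $l$ there is then a matrix $\bm C_l$ whose principal submatrices of order at most $l$ are admissible, and which has an optimal order with a set $T_l$ of more than $l$ free indices.

A frame in $\bm C_l$ is {\em anchored} if each block meets $T_l$. A type is {\em persistent} if it has arbitrarily long anchored frames in the matrices $\bm C_l$. Since each $\bm C_l$ is finite, a frame of any given length then occurs for arbitrarily large $l$. Hence persistent types are admissible. For fixed $h$, Lemma \ref{ramsey} has only finitely many possible outcomes. When it is applied to longer and longer sequences, one outcome therefore occurs with arbitrarily large length.

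\medskip\noindent{\bf Step 1: a connected persistent type exists.}
A set of indices with identical rows of $\bm C_l$ is a 1-chain. By Lemma \ref{exchange}, the indices in $T_l$ have at least $l/2$ distinct rows. Lemma \ref{rows} gives arbitrarily long sequences of triples $(t_i,t'_i,y_i)$ with $t_i,t'_i\in T_l$ and
$$C_l(t_i,y_j)+C_l(t'_i,y_j)=\delta_{ij}.$$
Each coordinate takes distinct values. So Lemma \ref{ramsey} gives a persistent type with corresponding letters $\xi,\xi',\eta$, where $\eta$ may equal $\xi$ or $\xi'$. It has $B(\xi,\eta)=B(\xi',\eta)$ and $R(\xi,\eta)\ne R(\xi',\eta)$. Say $R(\xi,\eta)=1$. Then $\Omega(\xi,\eta)=1$ by Lemma \ref{acyclic}, and the restriction to $\{\xi,\eta\}$ is connected and persistent.

\medskip\noindent{\bf Step 2: labels and arcs.}
By Lemma \ref{bounded}, we can choose a connected persistent type $\tau$ of maximum complexity $\kappa$. Let $\Lambda$ be the set of rows of its matrix $\bm U$. Given a frame of type $\tau$ in $\bm C=\bm C_l$, define the label of any index $y$ by $\lambda y=(C(y,w))_{w\in Y}$. The label of $\xi_a$ is the row $\lambda\xi=U(\xi,\cdot)$.

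Moving the first and last blocks into the fixed part gives another connected persistent type. The row of $\xi$ is extended by $B(\xi,\cdot)$ and $B(\cdot,\xi)$. By maximality, equal rows remain equal. Thus $B(\xi,\eta)=\beta(\lambda\xi,\lambda\eta)$ for a function $\beta$ on $\Lambda^2$. For indices with labels in $\Lambda$, define an arc
$$y\to y'\quad\Longleftrightarrow\quad C(y,y')\ne\beta(\lambda y,\lambda y').$$
In particular,
\begin{equation}\label{forward}
\xi_a\to\eta_b\qquad\text{if }a<b\text{ and }\Omega(\xi,\eta)=1.
\end{equation}

Put $d=|X|$, $n=2d+2\kappa+3$ and $s=\max(4,\kappa)$. For a frame of type $\tau$ and length $n$, let $W$ be the union of its blocks. Call $S\subseteq V$ {\em regular} if there is a set $\Gamma$ with $W\subseteq\Gamma\subseteq W\cup S$ such that
\begin{itemize}
\item[(R1)] all labels on $\Gamma$ lie in $\Lambda$, and $\Gamma$ contains no directed cycle;
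\item[(R2)] for each $w\in S\setminus\Gamma$, the entry $C(y,w)$ with $y\in\Gamma$ depends only on $\lambda y$.
\end{itemize}

\noindent{\bf Step 3: for some anchored frame of type $\tau$ and length $n$, every set of at most $s$ indices is regular.}
Suppose not. Cut a very long anchored frame of type $\tau$ into consecutive groups of $n$ blocks. For each group choose an irregular set $S$, and list the group, $Y$ and $S$ as one tuple, padded by repetitions to a fixed length. Lemma \ref{ramsey} gives a persistent type with letters $X'$, fixed part $Y'\supseteq Y$ and matrices $\bm B',\bm R',\bm U',\bm\Omega'$.

The set $X'$ contains $n$ copies of $X$. Between any two of these copies, equal or not, $\bm B'$ is $\bm B$. Since $\tau$ is connected, all the copies lie in one component $\Gamma$ of the graph $\bm\Omega'$.

Move the whole first and last blocks into the fixed part, and restrict the other blocks to $\Gamma$. The resulting type is connected and persistent, and the row of $\gamma\in\Gamma$ is
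$$\big(U'(\gamma,\cdot),\ B'(\gamma,\cdot),\ B'(\cdot,\gamma)\big).$$
There are at most $\kappa$ such rows, while their restrictions to $Y$ include all $\kappa$ members of $\Lambda$. Hence every $\gamma\in\Gamma$ has its label in $\Lambda$, and this label determines its row. It follows that $B'(\gamma,\gamma')=\beta(\lambda\gamma,\lambda\gamma')$ on $\Gamma$.

Now take any one of the selected tuples. The arcs among its indices in $\Gamma$ are those of $\bm R'$, so (R1) holds by Lemma \ref{acyclic}. Let $w\in S\setminus\Gamma$. If $w\in Y'$, then $C(\gamma,w)=U'(\gamma,w)$. Otherwise $w$ is a letter in another component, so $R'(\gamma,w)=0$ by Lemma \ref{acyclic}, and $C(\gamma,w)=B'(\gamma,w)$. In both cases (R2) holds. Thus $S$ is regular, a contradiction.

\medskip\noindent{\bf Step 4: a large acyclic set.}
Fix the frame given by Step 3, and put
$$V^*=W\cup\{y\in V\mid C(\xi_1,y)\ne C(\xi_n,y)\text{ for some }\xi\in X\}.$$
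By (R2), the set $\Gamma$ of any regular $S$ contains $S\cap V^*$. So all labels on $V^*$ lie in $\Lambda$, and $V^*$ has no directed cycle of length at most $s$.

As there are no loops or 2-cycles, two indices of $V^*$ are joined by an arc exactly when $\beta(\lambda y,\lambda y')\ne\beta(\lambda y',\lambda y)$. Indices with equal labels therefore have equal neighbourhoods in the underlying graph. A shortest directed cycle has no chord, and the vertices of a chordless cycle of length at least 5 have distinct neighbourhoods. So a shortest directed cycle would have length at most $\max(4,\kappa)=s$. Hence $V^*$ is acyclic, and we order it so that all arcs go forward.

\medskip\noindent{\bf Step 5: a chain containing too many free indices.}
Let $J$ be the interval of $V^*$ consisting of the indices after all of $W_2$ and before all of $W_{n-1}$. By (\ref{forward}) and connectedness, there is a directed path from every index of $W_a$ to every index of $W_b$ when $b\ge a+d$. So $J$ contains the $2\kappa+1$ blocks $W_a$ with $d+2\le a\le n-d-1$, and $|T_l\cap J|>2\kappa$.

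It remains to show that $J$ is a $\kappa$-chain. If $y$ is not earlier than $y'$ in $V^*$, there is no arc $y\to y'$, so $C(y,y')=\beta(\lambda y,\lambda y')$. This gives (C1). Since $J$ is an interval, it also gives (C2) for $w\in V^*\setminus J$.

Let $w\notin V^*$ and $y\in J$, and choose a letter $\xi$ with $\lambda\xi=\lambda y$. We have $C(\xi_1,w)=C(\xi_n,w)$, and we show that $C(y,w)$ has this common value. Take $\Gamma$ for the regular set $\{y,w\}$, so that $y\in\Gamma$. If $w\notin\Gamma$, apply (R2). If $w\in\Gamma$, choose a neighbour $\eta$ of $\xi$. By (\ref{forward}) and the definition of $J$,
$$\xi_1\to\eta_2\to y\to\eta_{n-1}\to\xi_n.$$
Order $\Gamma$ so that all its arcs go forward. If $w$ precedes $y$, it precedes $\xi_n$, and $C(y,w)=\beta(\lambda y,\lambda w)=C(\xi_n,w)$. Otherwise $w$ follows both $y$ and $\xi_1$, and $C(w,y)=\beta(\lambda w,\lambda y)=C(w,\xi_1)$.

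Thus $J$ is a $\kappa$-chain. This contradicts Lemma \ref{exchange} and proves Theorem \ref{matrix}. \hfill$\square$

\section{From Low PMEPR to PU Matrices}

\subsection{PMEPR and Nullity}

Part (1) of the next lemma is a form of the known relation between spectra and ranks \cite{RP}. Part (2) is its substitute for binary offsets.

\begin{lemma}\label{nullity}
Let $S$ be a set of $s$ indices with $\nul(\bm A+\bm E_S)\ge r$.
\begin{itemize}
\item[(1)] Under hypothesis (a) of Theorem \ref{main}, $K\ge2^r$.
\item[(2)] Under hypothesis (b), $K\ge2^{r-2}$ provided that $m\ge s+2^rs(s+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $z_j=e^{\sqrt{-1}\phi_j}$. For $\bm\epsilon\in\{\pm1\}^m$ let $p(\bm\epsilon)=2^{-m}|F_Q(\epsilon_0z_0,\dots,\epsilon_{m-1}z_{m-1})|^2$. Since $Q(\bm x)+Q(\bm x+\bm u)=Q(\bm u)+\bm x^T\bm A\bm u$, the coefficient of $\bm\epsilon^{\bm u}$ in $p$ is
$$(-1)^{Q(\bm u)}2^{-m}\sum_{\bm x}(-1)^{\bm x^T\bm A\bm u}\prod_{j:\,u_j=1}z_j^{2x_j-1}.$$
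Its squared modulus $\mu(\bm u)$ is a product over $j$. The $j$th factor is $1$, $0$, $\cos^2\phi_j$ or $\sin^2\phi_j$, according as $(u_j,(\bm A\bm u)_j)$ is $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$. The function $p$ is nonnegative with mean 1, so its maximum is at least the mean of $p^2$. Parseval's identity gives
\begin{equation}\label{parseval}
\max_{\bm\epsilon}p(\bm\epsilon)\ge\sum_{\bm u}\mu(\bm u).
\end{equation}

(1) Take $\phi_j=\pi/2$ on $S$ and $\phi_j=0$ elsewhere. Every $p(\bm\epsilon)$ is the normalized power at $Z=1$ of a member of $\mathcal C_q(Q)$. Also $\mu(\bm u)=1$ on the kernel of $\bm A+\bm E_S$, so (\ref{parseval}) applies.

(2) Take an $r$-dimensional subspace of that kernel. At least $s(s+1)$ coordinates outside $S$ define the same linear function on it. So there are $s(s+1)$ indices outside $S$ and at least $2^{r-1}$ kernel vectors $\bm u$ vanishing on all of them.

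Put $b=s+2$. Permute the variables so that $S$ occupies the positions $jb-1$ for $1\le j\le s$, and the $s(s+1)$ chosen indices occupy the other positions below $sb$. Take $z_t=Z^{2^t}$ with $Z=\exp(\pi\sqrt{-1}\sum_{j=1}^s2^{-jb})$. Modulo $\pi$, the angle $\phi_t$ is $0$ for $t\ge sb$, and is within $\pi2^{-b}$ of $\pi/2$ for $t=jb-1$. Each of our vectors thus has $\mu(\bm u)\ge1-s\pi^24^{-b}>1/2$. Now apply (\ref{parseval}) to the permuted form.
\end{proof}

\subsection{Construction of the Walsh Product}

\begin{lemma}\label{factor}
Suppose that, for some order of the variables, there is a set $T$ of at most $k$ indices such that for every $i\notin T$ and every $\bm u\in\F_2^m$,
\begin{equation}\label{forced}
u_j=(\bm A\bm u)_j=0\ \text{ for all }j<i\quad\Longrightarrow\quad u_i=0.
\end{equation}
Then $Q$ is generated by a Walsh product of order $2^k$.
\end{lemma}
\begin{proof}
Number the variables in the given order. Let $Q_i$ be the part of $Q$ involving only $x_i,\dots,x_{m-1}$. Then $Q_i=x_ia_i+Q_{i+1}$ with $a_i=\sum_{t>i}A_{it}x_t$. Let $\mathcal L_i$ be spanned by the linear forms $\sum_{t\ge i}A_{jt}x_t$ for $j<i$ and by the $x_t$ with $t\in T$, $t\ge i$. We have $x_i\in\mathcal L_i$, by definition if $i\in T$ and by (\ref{forced}) otherwise.

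We construct lists $\bm\ell^{(i)}$ of $k$ forms spanning $\mathcal L_i$. The first list consists of the $x_t$ with $t\in T$, padded with zeros. An invertible linear change turns $\bm\ell^{(i)}$ into a list $(x_i,\bm\ell')$ in which $\bm\ell'$ does not involve $x_i$. Put $\bm\ell^{(i+1)}=(a_i,\bm\ell')$. This list spans $\mathcal L_{i+1}$, because $\bm\ell'$ spans the restriction of $\mathcal L_i$ to $x_i=0$.

Let $\bm v_i$ be the vector whose entry at $\bm c\in\F_2^k$ is the generating function of $\frac q2(Q_i+\bm c\cdot\bm\ell^{(i)})$ in $z_i,\dots,z_{m-1}$. The linear change permutes these entries. After it, the entry at $(c,\bm c')$ is
$$\sum_{x_i=0}^1(-1)^{cx_i}z_i^{x_i}\,\bm v_{i+1}(x_i,\bm c').$$
Thus $\bm v_i=\bm P_i(\bm H\bm D(z_i)\otimes\bm I)\bm v_{i+1}$ for a suitable $\bm P_i$. Finally, $\bm v_m$ is the all-one vector, which is the first column of $\bm H^{\otimes k}$, and $\bm v_0(\bm0)=F_Q$.
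\end{proof}

\subsection{The Proof of Theorem \ref{main}}

Put $\nu=\lfloor\log_2K\rfloor+2$, $s=\nu+k_0(\nu)$ and $k=s+2^{\nu+1}s(s+1)$. If $m\le k$, apply Lemma \ref{factor} with $T$ the set of all indices. Otherwise Lemma \ref{nullity} with $r=\nu+1$ gives
\begin{equation}\label{small}
\nul(\bm A+\bm E_S)\le\nu\qquad\text{whenever }|S|\le s.
\end{equation}

If a symmetric matrix has a kernel vector with $u_j=1$, then changing its $j$th diagonal entry cuts the kernel down to the vectors with $u_j=0$. Since $\nul\bm A\le\nu$, the matrix $\bm A_0=\bm A+\bm E_{S_0}$ is therefore invertible for some $S_0$ with $|S_0|\le\nu$. Let $\bm C=\bm A_0^{-1}$.

With $\bm\alpha=\bm A_0\bm u$, the equation $(\bm A_0+\bm E_S)\bm u=\bm0$ becomes $\bm\alpha=\bm E_S\bm C\bm\alpha$. Hence
$$\nul(\bm I+\bm C[S])=\nul(\bm A_0+\bm E_S).$$
By (\ref{small}), Theorem \ref{matrix} applies to $\bm C$. It gives an order whose set $T$ of free indices has size at most $k_0\le k$. The condition $\alpha_j=(\bm C\bm\alpha)_j=0$ is equivalent to $u_j=(\bm A\bm u)_j=0$, and $(\bm C\bm\alpha)_i=u_i$. So (\ref{forced}) holds for every $i\notin T$, and Lemma \ref{factor} completes the proof. \hfill$\square$

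\section{Complementary Array Sets of Arbitrary Degree}

The constructions in \cite{Schmidt07,WMGX} also produce functions of higher degree. We have no structure theorem for these, but we can bound their number. The first half of the argument is a version of rank concentration \cite{ASS}.

\begin{theorem}\label{higher}
Fix $q$ and $N$, and let $d=\lfloor\log_2(2N)\rfloor$. There are at most $2^{O(m^{d+2})}$ CASs of size $N$ consisting of functions from $\{0,1\}^m$ to $\Z_q$.
\end{theorem}
\begin{proof}
For a CAS $f_1,\dots,f_N$, define $\bm G:\R^m\to\mathbb C^N=\R^{2N}$ by
$$G_j(\bm t)=\sum_{\bm x}\omega^{f_j(\bm x)}\prod_i\big(1+(-1)^{x_i}\sqrt{-1}\,t_i\big).$$
This map determines the CAS and has degree at most 1 in each $t_i$. Complementarity gives $\|\bm G(\bm t)\|^2=N2^m\prod_i(1+t_i^2)$. Let $\bm G_S$ denote its mixed partial derivative in the variables of $S$.

If $|S|>d$, the vectors $\bm G_{S'}$ with $S'\subseteq S$ satisfy a linear relation over $\R(\bm t)$. Choose $S_0$ maximal among the sets with nonzero coefficient, and differentiate the relation in the variables of $S\setminus S_0$. In the result, $\bm G_S$ has that same nonzero coefficient. Consequently
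\begin{equation}\label{span}
\bm G_S(\bm a)\in\mathrm{span}_{\R}\{\bm G_{S'}(\bm a)\mid S'\subsetneq S\}
\end{equation}
at every point $\bm a$ where a largest nonzero minor of $(\bm G_{S'})_{S'\subsetneq S}$ does not vanish. Each such minor has degree at most $2N$ in each variable. So one point $\bm a\in\{0,1,\dots,N2^{m+1}\}^m$ satisfies (\ref{span}) for all $|S|>d$.

The point $\bm a$ and the vectors $\bm G_S(\bm a)$ with $|S|\le d$ determine the CAS. Indeed, suppose another CAS gives a map $\bm G'$ with the same data. Take $S$ minimal with $\bm g=\bm G'_S(\bm a)-\bm G_S(\bm a)\ne\bm0$. For $\bm h$ supported on $S$ we have $\bm G'(\bm a+\bm h)=\bm G(\bm a+\bm h)+\bm g\prod_{i\in S}h_i$. The two norms are equal, so
$$2\langle\bm g,\bm G(\bm a+\bm h)\rangle=-\|\bm g\|^2\prod_{i\in S}h_i.$$
Thus $\bm g$ is orthogonal to $\bm G_{S'}(\bm a)$ for all $S'\subsetneq S$, but not to $\bm G_S(\bm a)$. This contradicts (\ref{span}).

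The data consist of $O(m^d)$ numbers. Each is an integer combination of the $\omega^j$ and $\sqrt{-1}\,\omega^j$ with coefficients of size $2^{O(m^2)}$, which gives the bound.
\end{proof}

\section{Concluding Remarks}

For the cosets covered by Theorem \ref{main}, bounded PMEPR always comes from a PU matrix of bounded order. The observation of \cite{WMGX} that the Walsh matrix of order 2 accounts for the known constructions therefore extends to all such cosets, up to the size of the sets. We leave three problems open.

\begin{itemize}
\item[(1)] The proof uses Ramsey's theorem and gives no useful numerical value of $k(K)$. In particular, it does not say that a coset of PMEPR at most 4 lies in CSSs of size 4. How fast does the least possible $k(K)$ grow?
\item[(2)] For $q=2$, does a bound on the PMEPR of a single coset suffice? For larger $q$, does an analogous theorem hold when the quadratic coefficients are not restricted to $0$ and $q/2$?
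\item[(3)] Can the bound in Theorem \ref{higher} be lowered to $2^{O(m\log m)}$?
\end{itemize}

\end{document}
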